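\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{braket}
\usepackage{hyperref}

\begin{document}

\title{Entanglement and complete tomography of the Hawking radiation of flowing atom condensates from single-time density correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary emission of a sonic black hole and ask how much of its quantum state is contained in density images taken at a single time. Existing schemes cannot separate phonons of opposite momenta, and yield only a sufficient condition for entanglement. We prove that, once the mean-field flow is known, the equal-time density correlations determine all the correlation functions of the outgoing radiation, for a broad class of stationary states that need not be Gaussian, thermal or incoherent. We obtain a hierarchy of measurable Cauchy-Schwarz violations that starts from the known one and detects every entangled Gaussian state of a Hawking pair. For thermal states, we bound the error of its second level by an explicit, exponentially small quantity.
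\end{abstract}

\maketitle

\section{Introduction}

Establishing the quantum origin of Hawking radiation (HR) is a central task of analog gravity. The effect predicted for black holes \cite{Hawking1974} also takes place where a fluid flow turns supersonic \cite{Unruh1981}, and its microscopic theory is well developed for atom condensates \cite{Garay2000,Macher2009,Recati2009,Larre2012}. The expected density correlations across the horizon \cite{Balbinot2008} have been observed by {\it in situ} imaging \cite{Steinhauer2016,deNova2019}, and their stationarity has been tested \cite{Kolobov2021}. Thermal phonons produce a similar pattern, so a further criterion is needed to identify the spontaneous emission.

Two such criteria are the violation of Cauchy-Schwarz (CS) inequalities \cite{deNova2014} and the generalized Peres-Horodecki (GPH) criterion \cite{Simon2000,Finazzi2014,Busch2014}. De Nova, Sols and Zapata \cite{deNova2015} proved that they agree for Gaussian states with incoherent incoming channels. Building on a proposal of Steinhauer \cite{Steinhauer2015}, they also examined which of them can be obtained from density correlations. They concluded that only the quadratic CS violation is accessible, and gave a measurable lower bound for it, valid in stationary states.

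The reason why this is only a bound is that the structure factor contains the sum of the occupation numbers at momenta $k$ and $-k$. In Ref. \cite{Steinhauer2015} the unwanted term is assumed negligible. Robertson, Michel and Parentani \cite{Robertson2017} analyzed this ambiguity in homogeneous and transonic flows, and traced it to the fact that equal-time densities commute. Later work has refined the windowing of the data \cite{Isoard2020}, and has quantified the entanglement of the three outgoing modes at finite temperature and discussed its measurement \cite{Isoard2021}. Proposals that go beyond {\it in situ} images at one time use cavity probes \cite{Finazzi2014}, momentum counting \cite{Boiron2015}, or interferometry and controlled dynamics \cite{Gluza2020,Delhom2026}.

In this work we show that, for a stationary black hole, single-time images are enough to determine everything. First, we prove that suitably filtered images give all the cumulants of the radiation directly, except for the occupation numbers. Second, we recover the occupation numbers from an explicit series, which exploits the different Doppler shifts on the two sides of the horizon. The quadratic and quartic CS violations and the GPH function thus become exactly measurable. Third, we truncate the series to obtain a hierarchy of entanglement witnesses whose lowest member is that of Ref. \cite{deNova2015} and whose limit is necessary and sufficient for Gaussian states. The one additional input is the scattering matrix, which is fixed by the mean density profile, the current and the coupling constant.

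Section \ref{sec:model} sets out the model and the class of states. Section \ref{sec:criteria} recalls the criteria and the shortcomings of the known witness. The reconstruction is derived in Sec. \ref{sec:detection} and applied to vacuum and thermal states in Sec. \ref{sec:thermal}. Three technical steps are proven in the Appendices.

\section{Physical model}\label{sec:model}

We describe a stable one-dimensional condensate flow in the Bogoliubov-de Gennes (BdG) approximation, with the channel labels of Refs. \cite{Recati2009,deNova2015} and $\hbar=m=k_B=1$. The background has density $n_0(x)$, coupling $g(x)$ and constant current $J=n_0v>0$. We take $n_0$, $1/n_0$ and $g$ to be bounded and to approach their limits exponentially fast upstream ($r=u$, $x\to-\infty$) and downstream ($r=d$, $x\to\infty$). The asymptotic flow and sound velocities satisfy
\begin{equation}\label{eq:BH}
v_u<c_u,\qquad v_d>c_d,\qquad v_d\geq v_u \, .
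\end{equation}
For uniform $g$ the last inequality follows from the other two, since $v_r^3=gJ(v_r/c_r)^2$. The delta-barrier, waterfall and flat-profile configurations \cite{Larre2012} all belong to this class.

A quasiparticle of momentum $k$ in region $r$ has the laboratory frequency
\begin{equation}\label{eq:dispersion}
\epsilon_r(k)=v_rk+\Omega_r(k),\quad \Omega_r(k)=|k|\sqrt{c_r^2+k^2/4}\, .
\end{equation}
We denote its occupation number by $N_r(k)$. Upstream, $k>0$ is the channel $u$-in and $k<0$ is the Hawking channel $u$-out. Downstream, $k>0$ is $d1$-out and $k<-k_Z$ is $d1$-in, where
\begin{equation}
k_Z=2\sqrt{v_d^2-c_d^2},\qquad \Omega_d(k_Z)=v_dk_Z \, .
\end{equation}
For $-k_Z<k<0$ the frequency is negative, with minimum $-\omega_{\max}$. This range contains the anomalous channels $d2$-out (the partner, at small $|k|$) and $d2$-in.

At each $\omega>0$ we collect the flux-normalized operators into $\hat\xi=[\hat\gamma_u,\hat\gamma_{d1},\hat\gamma_{d2}^\dagger]^{\intercal}$. Then
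\begin{equation}\label{eq:S}
\hat\xi^{\rm out}=S\hat\xi^{\rm in},\quad S^\dagger\eta S=\eta\equiv{\rm diag}(1,1,-1)\, .
\end{equation}
For $\omega>\omega_{\max}$ the third component is absent and $S$ is unitary. The matrix $S(\omega)$ depends only on $n_0$, $g$ and $J$; see Eq. (\ref{eq:BdG}).

Each $\hat\xi_a(\omega)$ multiplies a plane wave whose wave vector $k_a(\omega)$ is a real root of $(\omega-v_rk)^2=\Omega_r^2(k)$, with group velocity $w_a=d\omega/dk_a$. We extend these definitions to negative frequencies through $\hat\xi_a(-\omega)=\hat\xi_a^\dagger(\omega)$ and $k_a(-\omega)=-k_a(\omega)$. In the asymptotic region $r$ the density fluctuation reads \cite{Recati2009,deNova2015}
\begin{equation}\label{eq:density}
\delta\hat n(x)=\sqrt{n_r}\sum_{a\in r}\int\frac{d\omega\,\rho_a}{\sqrt{2\pi|w_a|}}\,e^{ik_ax}\,\hat\xi_a(\omega)\, ,
\end{equation}
where $\rho_a^2=k_a^2/2\Omega_r(k_a)$ and the sum covers both incoming and outgoing channels. As in those references, ``asymptotic'' means that evanescent waves and the tails of the profile have died out. Equations (\ref{eq:S}) and (\ref{eq:density}) are our starting point.

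We call a stationary state {\it regular} if it has two properties.

(i) The operators $\hat\xi_a$ have zero mean, and their symmetrically ordered cumulants of every order $m\geq2$ have the form
\begin{equation}\label{eq:regular}
\braket{\hat\xi_{a_1}(\nu_1)\cdots\hat\xi_{a_m}(\nu_m)}_c=\delta\Big(\sum_j\nu_j\Big)C_{a_1\ldots a_m}(\nu)\, .
\end{equation}
Here $C$ is locally integrable on the hyperplane $\sum_j\nu_j=0$, away from $\nu_j=0,\pm\omega_{\max}$.

(ii) $N_r(k)\to0$ as $|k|\to\infty$.

Property (i) is the usual assumption that the spectra of all orders exist \cite{Brillinger1965}. Our results on second moments use it only for $m=2$. The state may be non-Gaussian, and the incoming channels may be mutually correlated.

\section{Cauchy-Schwarz inequalities and entanglement}\label{sec:criteria}

The second moments of a stationary state are contained in the Hermitian matrices $M^{\rm in}$ and $M^{\rm out}$ defined by
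\begin{equation}\label{eq:M}
\tfrac12\braket{\{\hat\xi_a(\omega),\hat\xi_b^\dagger(\omega')\}}=M_{ab}(\omega)\delta(\omega-\omega')\, .
\end{equation}
The diagonal elements are $M_{aa}=N_a+1/2$, with $N_a$ the occupation of the channel. For a normal outgoing channel $I=u,d1$, the element $M^{\rm out}_{Id2}$ is the pair correlation $c_{Id2}=\braket{\hat\gamma_I\hat\gamma_{d2}}$. Statements at fixed $\omega$ refer, as usual, to the narrow-band limit of wave-packet modes.

The quadratic CS violation is the condition
\begin{equation}\label{eq:Delta}
\Delta_{Id2}\equiv|c_{Id2}|^2-N_IN_{d2}>0 \, .
\end{equation}
Stationarity forces $\braket{\hat\gamma_I^2}$, $\braket{\hat\gamma_{d2}^2}$ and $\braket{\hat\gamma_I^\dagger\hat\gamma_{d2}}$ to vanish. The GPH function then factorizes as \cite{Busch2014,deNova2015}
\begin{equation}\label{eq:GPH}
\mathcal P_{Id2}=-\Delta_{Id2}\left[(N_I+1)(N_{d2}+1)-|c_{Id2}|^2\right].
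\end{equation}
The bracket is positive because every quantum state obeys
\begin{equation}\label{eq:qbound}
|c_{Id2}|^2\leq\min\{N_I(N_{d2}+1),\,(N_I+1)N_{d2}\}\, .
\end{equation}
Now, $\mathcal P_{Id2}<0$ implies entanglement, and is equivalent to it for Gaussian states \cite{Simon2000}. The same therefore holds for Eq. (\ref{eq:Delta}).

The quartic CS violation is $\Gamma_{Id2}>\sqrt{\Gamma_{II}\Gamma_{d2d2}}$, where $\Gamma_{ij}=\braket{\hat\gamma_i^\dagger\hat\gamma_j^\dagger\hat\gamma_j\hat\gamma_i}$. For wave packets in a stationary state,
\begin{eqnarray}\label{eq:Gamma}
\Gamma_{ii}&=&2N_i^2+Q_{ii}\, ,\nonumber\\
\Gamma_{Id2}&=&|c_{Id2}|^2+N_IN_{d2}+Q_{Id2}\, ,
\end{eqnarray}
with $Q_{ij}$ the fourth-order cumulants. Beyond Gaussian states, this criterion requires information that $M^{\rm out}$ does not contain.

The scheme of Refs. \cite{Steinhauer2015,deNova2015} gives $c_{Id2}$ but, in place of the occupation numbers, only the sums
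\begin{equation}\label{eq:s}
s_r(k)=N_r(k)+N_r(-k)\, .
\end{equation}
The resulting witness is
\begin{equation}\label{eq:old}
\tilde\Delta_{ud2}=|c_{ud2}|^2-s_u(k_{u-\rm out})\,s_d(k_{d2-\rm out})\leq\Delta_{ud2}\, .
\end{equation}
By Eq. (\ref{eq:qbound}), $\tilde\Delta_{ud2}\leq0$ as soon as either of the two unwanted modes holds one quantum on average. This happens no matter how strongly the Hawking pair is entangled.

We note that no scheme of this kind can do without an assumption such as stationarity. A phase imprint $\exp[i\int dx\,\chi(x)\hat n(x)]$ leaves all density correlations unchanged. With a suitable real $\chi$, it displaces a Hawking wave packet and its distant partner by arbitrary complex amplitudes. Averaging over independent Gaussian displacements of unit mean square turns the Glauber-Sudarshan function of the pair into its Husimi function, which is non-negative. Hence any set of images is compatible with a separable pair if non-stationary states are admitted. We now show that within regular stationary states no ambiguity remains.

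\section{On the experimental detection}\label{sec:detection}

We begin with the quantities that can be read off without knowing $S$. Each wave vector $k$ appears in Eq. (\ref{eq:density}) at two frequencies, $v_rk\pm\Omega_r(k)$. One of the two operators destroys a quasiparticle of momentum $k$, and the other creates one of momentum $-k$. Given a channel $a$ at frequency $\omega$, the second operator belongs to some channel $\bar a$ at frequency
\begin{equation}\label{eq:image}
\bar\omega=2v_rk_a(\omega)-\omega \, .
\end{equation}
Borrowing the language of heterodyne detection \cite{Yuen1980}, we call it the {\it image mode} and write $\bar N_a$ for its occupation. Thus $N_a+\bar N_a=s_r(k_a)$.

Let $f(\omega)$ be smooth and supported in a closed bounded interval on which $\omega$ and $\bar\omega$ avoid the values $0,\pm\omega_{\max}$. This excludes only finitely many frequencies of each channel. We define the wave-packet operator $\hat\xi_a[f]=\int d\omega f(\omega)\hat\xi_a(\omega)$ and the filtered density
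\begin{eqnarray}\label{eq:filter}
\hat Z_a[f]&=&\int dx\,h_t(x)\,\delta\hat n(x)\, ,\\
h_t(x)&=&\int\frac{d\omega\,f(\omega)}{\rho_a\sqrt{2\pi n_r|w_a|}}\,e^{i\omega t-ik_ax}\, .\nonumber
\end{eqnarray}
Here $t$ is a parameter of the data analysis; all the images are taken at the same instant. The filter is concentrated around the positions $x=w_a(\omega)t$, and away from them it decays faster than any power of $|x|+|t|$. We take $t\to+\infty$ for outgoing channels and $t\to-\infty$ for incoming ones. The filter then lies deep inside the proper asymptotic region, a requirement whose importance was shown in Ref. \cite{deNova2015}.

Inserting Eq. (\ref{eq:density}), the integral over $x$ selects the two operators with wave vector $k_a$:
\begin{equation}\label{eq:Z}
\hat Z_a[f]=\int d\omega f(\omega)e^{i\omega t}\left[\hat\xi_a(\omega)+\Big|\frac{w_{\bar a}}{w_a}\Big|^{1/2}\hat\xi_{\bar a}(\bar\omega)\right].
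\end{equation}
By Eq. (\ref{eq:regular}), the factor $e^{i\omega t}$ drops out of the joint cumulants of the first terms. It does not drop out when image modes are involved, since these oscillate at a different frequency. We prove in Appendix \ref{app:image} that all such contributions dephase, except for the variance of each image mode.

The outcome is our first result. {\it For a regular state, and channels $a_1,\ldots,a_m$ that are all outgoing or all incoming,}
\begin{eqnarray}\label{eq:result1}
&&\lim\braket{\hat Z_{a_1}[f_1]\cdots\hat Z_{a_m}[f_m]}_c=\braket{\hat\xi_{a_1}[f_1]\cdots\hat\xi_{a_m}[f_m]}_c\nonumber\\
&&\quad+\,\delta_{m2}\,\delta_{a_1a_2}\int d\omega f_1(\omega)f_2(-\omega)\left[\bar N_{a_1}(\omega)+\tfrac12\right].
\end{eqnarray}
The image modes act as independent Gaussian noise, even when they are non-Gaussian or correlated with the signal. In microwave state tomography \cite{Eichler2011}, noise of this kind is calibrated in a separate run. Here we will infer it from the same data.

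Since the $f_j$ are arbitrary, Eq. (\ref{eq:result1}) gives all the cumulants of order $m\geq3$, the off-diagonal elements of $M^{\rm in}$ and $M^{\rm out}$, and the sums $s_r(k)$. For $m=2$ and outgoing channels, these are the quantities already found in Refs. \cite{Steinhauer2015,deNova2015}. The only information still missing is how $s_r(k)$ is shared between $k$ and $-k$.

To obtain it, we first show that certain {\it differences} of occupation numbers are also measurable. Equation (\ref{eq:S}) implies $M^{\rm out}=SM^{\rm in}S^\dagger$, and so
\begin{equation}\label{eq:intertwine}
M^{\rm out}\eta S=SM^{\rm in}\eta \, .
\end{equation}
We take the element $(a,b)$ of this identity for two normal channels and isolate the diagonal entries of $M$:
\begin{eqnarray}\label{eq:D}
&&N_a^{\rm out}(\omega)-N_b^{\rm in}(\omega)=D_{ab}(\omega)\, ,\\
&&D_{ab}\equiv\frac{1}{S_{ab}}\Big[\sum_{c\neq b}S_{ac}M^{\rm in}_{cb}-\sum_{c\neq a}M^{\rm out}_{ac}\eta_{cc}S_{cb}\Big].\nonumber
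\end{eqnarray}
The quantity $D_{ab}$ contains only off-diagonal correlations, which Eq. (\ref{eq:result1}) provides. We will use it for the two transmission processes, $(a,b)=(d1,u)$ and $(u,d1)$. We prove in Appendix \ref{app:transmission} that, for every background of Sec. \ref{sec:model}, the amplitudes $S_{d1u}$ and $S_{ud1}$ vanish at most at countably many frequencies.

The sums (\ref{eq:s}) link modes with opposite momenta on the same side of the horizon. The differences (\ref{eq:D}) link modes with equal frequency on opposite sides. We now alternate between the two. Starting from any $p_0\in(0,k_Z)$, we define positive wave numbers $p_1,p_2,\ldots$ by
\begin{equation}\label{eq:ladder}
\begin{array}{rcll}
\epsilon_u(p_{j+1})&=&\epsilon_d(p_j)\equiv\omega_j\, ,&j\ {\rm even},\\[2pt]
\epsilon_d(-p_{j+1})&=&\epsilon_u(-p_j)\equiv\omega_j\, ,&j\ {\rm odd}.
\end{array}
\end{equation}
We call this sequence a {\it Doppler ladder}. Even rungs lie downstream and odd rungs upstream. Each rung carries two occupation numbers,
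\begin{equation}\label{eq:XY}
\begin{array}{lll}
X_j=N_d(-p_j),&Y_j=N_d(p_j),&j\ {\rm even},\\[2pt]
X_j=N_u(p_j),&Y_j=N_u(-p_j),&j\ {\rm odd}.
\end{array}
\end{equation}
Thus $X_0$ belongs to an anomalous mode, while $Y_j$ and $X_{j+1}$ belong to an outgoing and an incoming mode of the same frequency $\omega_j$. In Appendix \ref{app:ladder} we show that $p_j\to\infty$ and that, up to a countable set, each asymptotic mode lies on exactly one ladder.

Let $s_j$ be the sum (\ref{eq:s}) on rung $j$. Let $D_j$ stand for $D_{d1u}(\omega_j)$ if $j$ is even and for $D_{ud1}(\omega_j)$ if $j$ is odd. For almost every $p_0$ all these data are defined, and
\begin{equation}\label{eq:recursion}
X_j+Y_j=s_j,\qquad Y_j-X_{j+1}=D_j \, .
\end{equation}
Hence $X_j+X_{j+1}=s_j-D_j$. Iterating $L$ times,
\begin{eqnarray}\label{eq:partial}
X_j&=&\Sigma_{j,L}+(-1)^LX_{j+L}\, ,\\
\Sigma_{j,L}&\equiv&\sum_{l=0}^{L-1}(-1)^l(s_{j+l}-D_{j+l})\, .\nonumber
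\end{eqnarray}
The remainder tends to zero, because $p_{j+L}\to\infty$ and the state has property (ii).

This is our second result. {\it For a regular state, the occupation numbers are given almost everywhere by}
\begin{equation}\label{eq:result2}
X_j=\sum_{l=0}^{\infty}(-1)^l(s_{j+l}-D_{j+l}),\quad Y_j=s_j-X_j \, .
\end{equation}
{\it Together with Eq. (\ref{eq:result1}), this expresses every correlation function of the channel operators in terms of $S$ and of equal-time density correlations in the asymptotic regions.}

In particular, $\Delta_{Id2}$, $\mathcal P_{Id2}$ and the quartic functions (\ref{eq:Gamma}) can be evaluated exactly. So can any other criterion built from moments, such as those of Ref. \cite{Shchukin2005}. There is no conflict with Ref. \cite{Robertson2017}. In a homogeneous flow Eq. (\ref{eq:ladder}) gives $p_{j+1}=p_j$, the ladder closes on itself, and $N(k)-N(-k)$ is indeed unobservable. It is the mismatch between the two sides of the horizon that carries the ladder to empty modes.

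An experiment reaches only finitely many rungs, so we now derive bounds that hold at finite $L$. Using $0\leq X_{j+L}\leq s_{j+L}$ in Eq. (\ref{eq:partial}), we find
\begin{eqnarray}\label{eq:bounds}
X_j&\leq&\Sigma_{j,L}+e_L\,s_{j+L}\, ,\nonumber\\
Y_j&\leq&s_j-\Sigma_{j,L}+(1-e_L)\,s_{j+L}\, ,
\end{eqnarray}
where $e_L=1$ for even $L$ and $e_L=0$ for odd $L$. The bound on $X_j$ exceeds the true value by exactly $Y_{j+L}$ if $L$ is even, and by $X_{j+L}$ if $L$ is odd. For the bound on $Y_j$ the two cases are interchanged. In all cases the excess is at most $s_{j+L}$, which is itself measured.

Let $N_a^{(L)}$ be the smallest of the bounds of depth $0,\ldots,L$ for the outgoing channel $a$, and define
\begin{equation}\label{eq:DeltaL}
\Delta^{(L)}_{Id2}=|c_{Id2}|^2-N_I^{(L)}N_{d2}^{(L)}\, .
\end{equation}
At depth zero both bounds (\ref{eq:bounds}) reduce to $s_j$, so $\Delta_{ud2}^{(0)}=\tilde\Delta_{ud2}$. As $L$ grows, $N_a^{(L)}$ decreases to $N_a$.

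We arrive at our third result. {\it For a regular state and almost every frequency,}
\begin{equation}\label{eq:result3}
\Delta^{(0)}_{Id2}\leq\Delta^{(1)}_{Id2}\leq\Delta^{(2)}_{Id2}\leq\cdots\longrightarrow\Delta_{Id2}\, .
\end{equation}
{\it A positive value at any level certifies entanglement. If the state is Gaussian, the pair is entangled if and only if $\Delta_{Id2}^{(L)}>0$ for some finite $L$.}

The argument extends to the three outgoing modes together. Replacing $N_a$ by $N_a^{(L)}$ in $M^{\rm out}$ amounts to adding local classical noise, so any violation of the Peres-Horodecki condition by the resulting matrix certifies entanglement. For Gaussian states of one mode against several, that condition is equivalent to separability \cite{Werner2001}. Since a violation survives small perturbations, Gaussian entanglement across any bipartition is detected at a finite level. This includes the bipartition $u|d1d2$ between the exterior and the whole interior. Table \ref{table} summarizes the situation.

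\begin{table}[tb]
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & Ref. \cite{deNova2015} & Here & Uses $S$\\
\hline
Cross correlations & exact & exact & no\\
\hline
Cumulants, $m\geq3$ & -- & exact & no\\
\hline
Occupation numbers & bound & exact & yes\\
\hline
Quadratic CS, GPH & sufficient & exact & yes\\
\hline
Quartic CS, non-Gaussian & -- & exact & yes\\
\hline
Three-mode covariance & partial & exact & yes\\
\hline
\end{tabular}
\caption{Information on the outgoing radiation provided by single-time density correlations in a regular stationary state. The last column indicates whether the present scheme needs the scattering matrix.}
\label{table}
\end{table}

Finally, we note that each $s_j$ and $D_j$ enters Eq. (\ref{eq:bounds}) with a coefficient of modulus at most one. If they are known only within given margins, for instance because $S$ is imperfectly calibrated, adding those margins preserves the bounds. Errors accumulate along the ladder but are not amplified by it.

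\section{Analytical results} \label{sec:thermal}

We now compare the lowest levels of the hierarchy for the states most often used in the literature.

For the incoming vacuum, $N_I=|S_{Id2}|^2$, $N_{d2}=|S_{d2d2}|^2-1$ and $c_{ud2}=S_{ud2}S_{d2d2}^*$. Hence $\Delta_{ud2}=|S_{ud2}|^2$, and the pair is entangled wherever there is HR. However, the image mode of the partner lies in the channel $d1$-out, which is populated by spontaneous emission. Equation (\ref{eq:old}) gives
\begin{equation}\label{eq:T0}
\tilde\Delta_{ud2}=|S_{ud2}(\omega)|^2\left[1-|S_{d1d2}(\omega_0)|^2\right],
\end{equation}
where $\omega_0=\epsilon_d(k_{d2-\rm out})$ and $S_{d1d2}=0$ above $\omega_{\max}$. In the standard configurations $|S_{d1d2}|^2$ diverges as the inverse frequency \cite{Larre2012}. The known witness thus misses the entanglement of the low-frequency pairs even at zero temperature. By contrast, the depth-zero bound on $N_u$ and the depth-one bound on $N_{d2}$ exceed the true values only by occupations of the empty channel $u$-in. Therefore
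\begin{equation}
\Delta^{(1)}_{ud2}=\Delta_{ud2}\qquad(T=0)\, .
\end{equation}

Next we take incoherent incoming channels that are thermal in the comoving frame \cite{Macher2009,deNova2015}, with occupations $n_T(\Omega)=1/(e^{\Omega/T}-1)$. The known witness overestimates $N_u$ by $n_T(\Omega_u(k_{u-\rm out}))$, and it necessarily fails whenever $\Omega_u(k_{u-\rm out})\leq T\ln2$. From Eq. (\ref{eq:bounds}), the second level has at its disposal the bounds
\begin{equation}\label{eq:level2}
\begin{array}{lll}
N_{d2}=X_0&\leq s_0-s_1+s_2-D_0+D_1\, ,&\\[2pt]
N_u=Y_j&\leq s_{j+1}+D_j\, ,&j\ {\rm odd},\\[2pt]
N_{d1}=Y_j&\leq s_{j+1}+D_j-D_{j+1}\, ,&j\ {\rm even}.
\end{array}
\end{equation}
Their excesses are $Y_2$, $Y_{j+1}$ and $X_{j+2}$, respectively. All three are occupations of downstream modes with wave number larger than $k_Z$.

The third belongs to an incoming mode with $\Omega_d>v_dk_Z$, so it is below $n_T(v_dk_Z)$. The first two belong to $d1$-out at frequencies $\omega>2v_dk_Z>\omega_{\max}$. There $S$ is unitary, and the outgoing occupation is a weighted average of the two incoming ones. Their comoving frequencies are $\omega+v_d|k|>\omega$ for $d1$-in and $\omega-v_uk>\omega/2$ for $u$-in, where we have used $v_uk<\Omega_u(k)$. Both exceed $v_dk_Z$. We conclude that, for every background and all three outgoing channels,
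\begin{eqnarray}\label{eq:thermalbound}
0&\leq&N_a^{(2)}-N_a\leq\delta_T\, ,\nonumber\\
0&\leq&\Delta_{Id2}-\Delta^{(2)}_{Id2}\leq\delta_T(N_I+N_{d2}+\delta_T)\, ,\\
\delta_T&\equiv&\left[\exp\Big(2v_d\sqrt{v_d^2-c_d^2}\,/\,T\Big)-1\right]^{-1}.\nonumber
\end{eqnarray}

As an illustration, consider the waterfall of Ref. \cite{deNova2015}, with $c_u=1$ and $v_u=1/2$. For this configuration $v_d=1/v_u$ and $c_d=v_u$ \cite{Larre2012}, so that $v_dk_Z=2\sqrt{15}$. At the temperature $T=0.2$ chosen there, $\delta_T\simeq1.5\times10^{-17}$. Even at $T=1$, $\delta_T\simeq4.3\times10^{-4}$. These figures measure the intrinsic slack of the witness, and do not include statistical or calibration errors. They show that the second level is already, for practical purposes, the exact GPH criterion.

\section{Conclusions}

We have proven that single-time density images, together with the mean-field flow, determine all the correlation functions of the radiation of a sonic black hole in any regular stationary state. The quadratic and quartic CS violations and the GPH criterion are thus all measurable within the class of schemes introduced in Refs. \cite{Steinhauer2015,deNova2015}. The witness known from those works is the first member of a hierarchy that converges to the exact criterion.

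The reconstruction has a cost. The occupation numbers require the scattering matrix, and Eq. (\ref{eq:D}) becomes sensitive to errors when the transmission is small. The second level requires imaging at wave numbers beyond $k_Z$, or an independent bound on the population of those modes. Equation (\ref{eq:result1}) is a limit of long homogeneous regions within BdG theory, and we have not estimated the condensate length or the number of images that a given accuracy would demand.

\appendix

\section{Dephasing of the image modes}\label{app:image}

Here we prove Eq. (\ref{eq:result1}). In terms of the Doppler shift $\kappa=v_rk$, the dispersion curve is $\omega=\kappa\pm W_r(\kappa)$, with
\begin{equation}\label{eq:W}
W_r(\kappa)=\kappa\sqrt{A_r+B_r\kappa^2},\quad A_r=\frac{c_r^2}{v_r^2},\quad B_r=\frac{1}{4v_r^4}\, .
\end{equation}
This function is analytic on the whole real line. Its second derivative,
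\begin{equation}
W_r''(\kappa)=\frac{B_r\kappa\,(3A_r+2B_r\kappa^2)}{(A_r+B_r\kappa^2)^{3/2}}\, ,
\end{equation}
vanishes only at $\kappa=0$. In particular, $\kappa$ is not an affine function of the frequency on any interval.

The operators $\hat Z$ commute, so their cumulants may be symmetrically ordered. We insert Eq. (\ref{eq:Z}) and obtain $2^m$ terms, labeled by the set $\mathcal I$ of factors in which the image mode is chosen. As integration variables we take $\nu_j=\bar\omega_j$ for $j\in\mathcal I$ and $\nu_j=\omega_j$ otherwise. This change is analytic on the support of $f_j$, with $d\bar\omega/d\omega=w_{\bar a}/w_a\neq0$.

By Eq. (\ref{eq:regular}), each term has the form $\int_UGe^{it\Phi}$. Here $U$ is a convex open subset of the hyperplane $\sum_j\nu_j=0$, the function $G$ is integrable and independent of $t$, and
\begin{equation}\label{eq:Phi}
\Phi=\sum_j\omega_j=2\sum_{j\in\mathcal I}[\kappa_j(\nu_j)-\nu_j]\, ,
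\end{equation}
with $\kappa_j=v_{r_j}k_{\bar a_j}$. The term with empty $\mathcal I$ has $\Phi=0$ and gives the first term on the right of Eq. (\ref{eq:result1}).

If the analytic function $\Phi$ is not constant, its critical set has measure zero. We can then approximate $G$ in $L^1$ by smooth functions compactly supported away from that set, and an integration by parts shows that the integral tends to zero as $|t|\to\infty$. It remains to find when $\Phi$ is constant for nonempty $\mathcal I$. We label the factors so that $1\in\mathcal I$.

For $m\geq3$, we write $\Phi=\sum_j\phi_j(\nu_j)$ and eliminate $\nu_m$. A constant $\Phi$ would imply $\phi_1'(\nu_1)=\phi_m'(\nu_m)$. Differentiating with respect to $\nu_2$ gives $\phi_m''=0$, and hence $\phi_1''=0$. Then $\kappa_1$ would be affine, which is impossible. For $m=2$ and $\mathcal I=\{1\}$, a constant $\Phi$ would again make $\kappa_1$ affine.

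For $m=2$ and $\mathcal I=\{1,2\}$, we have $\nu_1=-\nu_2\equiv\nu$. Since $\kappa_2$ is odd, $\Phi=2[\kappa_1(\nu)-\kappa_2(\nu)]$. If this equals a constant $2b$, then for some choice of signs
\begin{equation}
\pm W_{r_1}(\kappa)=\pm W_{r_2}(\kappa-b)-b
\end{equation}
on an interval, and by analyticity for all real $\kappa$. Comparing the inflection points gives $b=0$. Comparing the slopes at the origin gives $A_{r_1}=A_{r_2}$, so that $r_1=r_2$ because $A_u>1>A_d$. The two image modes therefore belong to the same channel and have opposite wave vectors. It follows that $a_1=a_2\equiv a$ and $\omega_2=-\omega_1$.

The only surviving image term is thus
\begin{equation}
\int d\omega_1d\omega_2\,f_1f_2\Big|\frac{w_{\bar a}}{w_a}\Big|\,\delta(\bar\omega_1+\bar\omega_2)\left(\bar N_a+\tfrac12\right).
\end{equation}
The ratio of velocities cancels the Jacobian of the delta function, and we obtain the last term of Eq. (\ref{eq:result1}).

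\section{Structure of the Doppler ladders}\label{app:ladder}

The functions $\epsilon_u(p)$, $\epsilon_u(-p)$ and $\epsilon_d(p)$ map $p\in(0,\infty)$ onto $(0,\infty)$ with positive derivative. The function $\epsilon_d(-p)$ is non-positive for $p\leq k_Z$, and maps $(k_Z,\infty)$ onto $(0,\infty)$ with positive derivative. Hence Eq. (\ref{eq:ladder}) has a unique solution at each step. For even $j$, the map $F:p_j\mapsto p_{j+2}$ is an increasing diffeomorphism from $(0,\infty)$ onto $(k_Z,\infty)$.

We now prove that $F(p)>p$. The conditions (\ref{eq:BH}) give $A_d<A_u$ and $B_d\leq B_u$, so that $W_d(\kappa)<W_u(\kappa)$ for $\kappa>0$. With $\kappa_d=v_dp_j$ and $\kappa_u=v_up_{j+1}$, the first line of Eq. (\ref{eq:ladder}) reads
\begin{equation}
\kappa_u+W_u(\kappa_u)=\kappa_d+W_d(\kappa_d)=\omega_j\, .
\end{equation}
Both sides are increasing functions, and so $\kappa_u<\kappa_d$. The second line then yields
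\begin{equation}
\epsilon_d(-p_{j+2})=\omega_j-2\kappa_u>\omega_j-2\kappa_d=\epsilon_d(-p_j)\, ,
\end{equation}
which implies $p_{j+2}>p_j$.

The iterates of $F$ increase and $F$ has no fixed point, so they diverge. The wave numbers of the odd rungs diverge with them. The intervals $(0,k_Z)$, $(k_Z,F(k_Z))$, $(F(k_Z),F^2(k_Z)),\ldots$ are mapped each onto the next, and they cover all positive wave numbers apart from their endpoints. Every other downstream wave number therefore lies on exactly one ladder. The same holds upstream, since $p_j\mapsto p_{j+1}$ is a bijection of $(0,\infty)$ for even $j$.

Finally, each $p_j$ and $\omega_j$ depends diffeomorphically on $p_0$. A null set of wave numbers or frequencies at which the data are undefined thus affects only a null set of ladders.

\section{Zeros of the transmission amplitudes}\label{app:transmission}

We write the field fluctuation, with the condensate phase removed, as $\sqrt{n_0}(\alpha+i\beta)$. After eliminating the external potential with the Gross-Pitaevskii equation, the BdG equations at frequency $\omega$ become
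\begin{eqnarray}\label{eq:BdG}
\Pi'&=&i\omega n_0\alpha,\qquad \Pi\equiv J\alpha+\tfrac12n_0\beta'\, ,\nonumber\\
\tfrac12(n_0\alpha')'&=&J\beta'+2gn_0^2\alpha-i\omega n_0\beta \, .
\end{eqnarray}
This is a first-order system for $(\alpha,\beta,n_0\alpha',n_0\beta')$, with bounded coefficients that are affine in $\omega$. If $z_1$ is a solution at $-\omega$ and $z_2$ a solution at $\omega$, direct differentiation shows that
\begin{equation}\label{eq:flux}
\mathcal J(z_1,z_2)=\beta_2\Pi_1-\beta_1\Pi_2+\tfrac12n_0(\alpha_1'\alpha_2-\alpha_1\alpha_2')
\end{equation}
does not depend on $x$.

The asymptotic plane waves are $(\alpha,\beta)=(k^2/2,-i[\omega-v_rk])e^{ikx}$, with $k$ any root, real or complex, of the dispersion relation. Exact solutions with this behavior are constructed in the standard way, by iterating a Volterra equation from infinity. Let $\lambda>0$ be the decay rate of the profile. The iteration converges locally uniformly, and the solution is analytic in $(\omega,k)$, provided all the roots $k'$ satisfy ${\rm Im}(k'-k)<\lambda$ downstream, or ${\rm Im}(k-k')<\lambda$ upstream.

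Upstream there is, for every real $\omega$, exactly one root with ${\rm Im}\,k<0$. It defines a solution $E_\omega$ that decays as $x\to-\infty$. This solution is analytic near the real $\omega$ axis, and $E_{-\omega}=E_\omega^*$ on it.

Downstream, let $\mathcal C$ consist of the anomalous arc $\omega=v_dk-\Omega_d(k)$, $0<k\leq k_Z$, and of the evanescent branch ${\rm Im}\,k>0$, $\omega>\omega_{\max}$. The branch emerges from the top of the arc, so $\mathcal C$ is connected. The complex dispersion curve is nonsingular along $\mathcal C$, and the condition on the roots holds in a neighborhood of it. Let $P_{\omega,k}$ be the corresponding solution. Then
\begin{equation}
\mathcal D(\omega,k)=\mathcal J(E_{-\omega},P_{\omega,k})
\end{equation}
is analytic on a connected neighborhood of $\mathcal C$ in that curve.

We first show that a zero of either transmission amplitude is a zero of $\mathcal D$. If $S_{d1u}(\omega)=0$, the scattering state $u$-in contains downstream only the $d2$-out wave or, above $\omega_{\max}$, only the evanescent wave. It is thus a nonzero multiple of $P_{\omega,k}$. As it is bounded upstream, evaluating Eq. (\ref{eq:flux}) at $x\to-\infty$ gives $\mathcal D=0$.

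Suppose now that $S_{ud1}(\omega)=0$. Above $\omega_{\max}$, unitarity gives $|S_{ud1}|=|S_{d1u}|$ and we are back in the previous case. Below $\omega_{\max}$, the scattering state $d1$-in has no propagating wave upstream, so it is a nonzero multiple of $E_\omega$. Hence $E_\omega$ has no $d2$-in component. For $k=k_{d2-\rm in}$, the constant $\mathcal J(E^*_\omega,P_{\omega,k})$ is then, as $x\to\infty$, a sum of oscillating terms $e^{i(k-k')x}$ with $k'\neq k$. It must therefore vanish.

It remains to show that $\mathcal D$ is not identically zero, which we do at the point $(\omega,k)=(0,k_Z)$. At $\omega=0$ the quantity $\Pi$ is constant. It vanishes for $E_0$, which decays, and for $P_{0,k_Z}$, which oscillates with zero mean. Setting $\Pi=0$ in Eq. (\ref{eq:BdG}), we find that both solutions obey
\begin{equation}
(n_0\alpha')'=4n_0(gn_0-v^2)\alpha\, ,
\end{equation}
and that $\mathcal J$ reduces to one half of the Wronskian of this equation. The function $\alpha$ of $E_0$ is real and nonzero. That of $P_{0,k_Z}$ behaves as $e^{ik_Zx}$, so it is not a multiple of a real function. The two are linearly independent, and $\mathcal D(0,k_Z)\neq0$.

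We conclude that the zeros of $\mathcal D$ are isolated. Consequently, $S_{d1u}$ and $S_{ud1}$ vanish at most at countably many frequencies.

\begin{thebibliography}{99}

\bibitem{Hawking1974} S. W. Hawking, Nature {\bf 248}, 30 (1974).

\bibitem{Unruh1981} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).

\bibitem{Garay2000} L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 85}, 4643 (2000).

\bibitem{Macher2009} J. Macher and R. Parentani, Phys. Rev. A {\bf 80}, 043601 (2009).

\bibitem{Recati2009} A. Recati, N. Pavloff, and I. Carusotto, Phys. Rev. A {\bf 80}, 043603 (2009).

\bibitem{Larre2012} P.-\'E. Larr\'e, A. Recati, I. Carusotto, and N. Pavloff, Phys. Rev. A {\bf 85}, 013621 (2012).

\bibitem{Balbinot2008} R. Balbinot, A. Fabbri, S. Fagnocchi, A. Recati, and I. Carusotto, Phys. Rev. A {\bf 78}, 021603(R) (2008).

\bibitem{Steinhauer2016} J. Steinhauer, Nat. Phys. {\bf 12}, 959 (2016).

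\bibitem{deNova2019} J. R. M. de Nova, K. Golubkov, V. I. Kolobov, and J. Steinhauer, Nature {\bf 569}, 688 (2019).

\bibitem{Kolobov2021} V. I. Kolobov, K. Golubkov, J. R. M. de Nova, and J. Steinhauer, Nat. Phys. {\bf 17}, 362 (2021).

\bibitem{deNova2014} J. R. M. de Nova, F. Sols, and I. Zapata, Phys. Rev. A {\bf 89}, 043808 (2014).

\bibitem{Simon2000} R. Simon, Phys. Rev. Lett. {\bf 84}, 2726 (2000).

\bibitem{Finazzi2014} S. Finazzi and I. Carusotto, Phys. Rev. A {\bf 90}, 033607 (2014).

\bibitem{Busch2014} X. Busch and R. Parentani, Phys. Rev. D {\bf 89}, 105024 (2014).

\bibitem{deNova2015} J. R. M. de Nova, F. Sols, and I. Zapata, New J. Phys. {\bf 17}, 105003 (2015).

\bibitem{Steinhauer2015} J. Steinhauer, Phys. Rev. D {\bf 92}, 024043 (2015).

\bibitem{Robertson2017} S. Robertson, F. Michel, and R. Parentani, Phys. Rev. D {\bf 96}, 045012 (2017).

\bibitem{Isoard2020} M. Isoard and N. Pavloff, Phys. Rev. Lett. {\bf 124}, 060401 (2020).

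\bibitem{Isoard2021} M. Isoard, N. Milazzo, N. Pavloff, and O. Giraud, Phys. Rev. A {\bf 104}, 063302 (2021).

\bibitem{Boiron2015} D. Boiron, A. Fabbri, P.-\'E. Larr\'e, N. Pavloff, C. I. Westbrook, and P. Zi\'n, Phys. Rev. Lett. {\bf 115}, 025301 (2015).

\bibitem{Gluza2020} M. Gluza {\it et al.}, Commun. Phys. {\bf 3}, 12 (2020).

\bibitem{Delhom2026} A. Delhom, \'A. Parra-L\'opez, P. Ribes-Metidieri, and I. Agullo, arXiv:2612.15457.

\bibitem{Brillinger1965} D. R. Brillinger, Ann. Math. Stat. {\bf 36}, 1351 (1965).

\bibitem{Yuen1980} H. P. Yuen and J. H. Shapiro, IEEE Trans. Inf. Theory {\bf 26}, 78 (1980).

\bibitem{Eichler2011} C. Eichler, D. Bozyigit, C. Lang, L. Steffen, J. Fink, and A. Wallraff, Phys. Rev. Lett. {\bf 106}, 220503 (2011).

\bibitem{Shchukin2005} E. Shchukin and W. Vogel, Phys. Rev. Lett. {\bf 95}, 230502 (2005).

\bibitem{Werner2001} R. F. Werner and M. M. Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).

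\end{thebibliography}

\end{document}
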